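\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{fullpage}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem{expl}[defi]{Example}
\newtheorem*{plan}{Organization of the paper}
\newtheorem*{conv}{Convention}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\SC}{\mathcal{SC}}
\newcommand{\Act}{\mathcal{A}ct}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Alg}{\mathrm{Alg}}
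\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Op}{\mathrm{Operad}}
\newcommand{\Ib}{\mathrm{Ibimod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\sB}{\mathsf{B}}

\title{Relative delooping of the totalizations of an arbitrary operad\\ under the Swiss-cheese operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the two totalizations of any operad under the Swiss-cheese operad $\SC_d$, or under the operad of monoid actions when $d=1$, form an $\SC_{d+1}$-algebra. Its invertible part is equivalent, as an $\SC_{d+1}$-algebra, to an explicit pair of absolute and relative $(d+1)$-fold loop spaces. Nothing is assumed about the operations of arity zero or one. For $d=1$ we also prove that the delooping agrees with the McClure--Smith action.
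\end{abstract}

\section*{Introduction}

A map from the associative operad $As$ to a non-symmetric operad $O$ turns the spaces $O(n)$ into a cosimplicial space, and McClure and Smith \cite{MS} let an $E_2$-operad act on its homotopy totalization. When $O(0)$ and $O(1)$ are contractible, Dwyer--Hess \cite{DH} and Turchin \cite{T1} identify the underlying space with $\Omega^2\Op^h(As;O)$. Ducoulombier \cite[Theorem 6.2]{D1} proves a relative form of this result. For an $\{o,c\}$-operad $O$ under the operad $\Act$ of monoid actions, with $O(\,;c)\simeq O(c;c)\simeq O(o;o)\simeq\ast$, he obtains a weak equivalence of pairs of spaces
\begin{equation}\label{source}
\big(sTot(O_c)\,;\,sTot(O_o)\big)\simeq\Big(\Omega^2\Op^h(As_{>0};O_c)\,;\,\Omega^2\big(\Op^h(As_{>0};O_c)\,;\,\Op^h(\Act_{>0};O)\big)\Big).
\end{equation}
The right-hand side is an algebra over Voronov's Swiss-cheese operad $\SC_2$ \cite{V}.

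Most later progress concerns the closed colour. Ducoulombier and Turchin \cite{DT}, using \cite{D3}, prove
\[
\Ib^h_{E_d}(E_d;O)\simeq\Omega^{d+1}\Op^h(E_d;O)
\]
when $O(0)=\ast$ and $O(1)\simeq\ast$. See also \cite{BW} for $O=E_n$, and \cite{DL} for a recent approach. Ducoulombier, Turchin and Willwacher \cite{DTW} use homotopy orbits to treat operads such as the framed little discs, where $O(1)$ is not contractible. For $d=1$, fibre sequences valid for all multiplicative operads are given in \cite{BDL}, following \cite{DH}. In two colours, \cite{D2} produces $\SC_{d+1}$-algebras from an operad and a bimodule over it, by mapping out of an operad other than $\SC_d$. Turchin \cite{T2} studies mapping spaces between Swiss-cheese operads.

We strengthen \eqref{source} in three ways: the dimension is arbitrary, the contractibility assumptions are removed, and the equivalence respects Swiss-cheese actions. Put $P_1=\Act$ and $P_d=\SC_d$ for $d\geq2$, and let $P_d^{\,o}$ consist of the operations with open output. The \emph{totalizations} of an operad $O$ under $P_d$ are
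\[
\Tot_c(O)=\Ib^h_{E_d}(E_d;O_c)\qquad\text{and}\qquad\Tot_o(O)=\Ib^h_{P_d}(P_d^{\,o};O).
\]
For $d=1$ they are the two spaces on the left of \eqref{source}. The groups $G_c=O(c;c)^\times$ and $G_o=O(o;o)^\times$ of invertible unary operations act by conjugation on operad maps. We write $\fM_c$ and $\fM_o$ for the base components of the homotopy orbit spaces
\[
\Op^h(E_d;O_c)_{hG_c}\qquad\text{and}\qquad\Op^h(P_d;O)_{h(G_c\times G_o)}.
\]
Construction \ref{morita} associates to $O$ a pointed map $Y\to X$. The space $X$ classifies the Morita self-equivalences of the $E_d$-algebra defined by $O_c$, and $Y$ classifies those which preserve the module defined by the open colour.

\begin{thmA}
Let $d\geq1$ and let $O$ be any $\{o,c\}$-operad under $P_d$. The pair $(\Tot_c(O);\Tot_o(O))$ carries an $\SC_{d+1}$-action, natural in $O$, with the following properties.
\begin{itemize}
\item[$i)$] A point of $\Tot_c(O)$ is invertible if and only if its image in $O(\,;c)$ is. A point of $\Tot_o(O)$ is invertible if and only if its image in $O(\,;o)$ (for $d\geq2$), or in $O(o;o)$ (for $d=1$), is.
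\item[$ii)$] There is an equivalence of $\SC_{d+1}$-algebras
\[
\big(\Tot_c(O)^\times\,;\,\Tot_o(O)^\times\big)\simeq\big(\Omega^{d+1}X\,;\,\Omega^{d+1}(X;Y)\big).
\]
\item[$iii)$] There is a commutative square of pointed spaces
\begin{equation}\label{square}
\vcenter{\xymatrix@R=0.5cm{\fM_o\ar[r]\ar[d]&Y\ar[d]\\ \fM_c\ar[r]&X.}}
\end{equation}
The base component of the homotopy fibre of $\fM_c\to X$ is $B^d(O(\,;c)^\times)$. The total homotopy fibre of the square is contractible for $d=1$, and has base component $B^{d-1}(O(\,;o)^\times)$ for $d\geq2$.
\end{itemize}
\end{thmA}

\begin{corB}
Suppose that $O(\,;c)\simeq\ast$ and, if $d\geq2$, that $O(\,;o)\simeq\ast$. Then, as $\SC_{d+1}$-algebras,
\[
\big(\Tot_c(O)\,;\,\Tot_o(O)^\times\big)\simeq\big(\Omega^{d+1}\fM_c\,;\,\Omega^{d+1}(\fM_c;\fM_o)\big).
\]
If $O(c;c)\simeq O(o;o)\simeq\ast$, then, as $\SC_{d+1}$-algebras,
\[
\big(\Tot_c(O)\,;\,\Tot_o(O)\big)\simeq\Big(\Omega^{d+1}\Op^h(E_d;O_c)\,;\,\Omega^{d+1}\big(\Op^h(E_d;O_c)\,;\,\Op^h(P_d;O)\big)\Big).
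\]
\end{corB}

The case $d=1$ of the last formula recovers \eqref{source}. In general the non-invertible components have to be discarded, since they need not be components of any loop space (Example \ref{sharp}). Our last result compares the delooping with the classical action.

\begin{thmC}
Let $O$ be a multiplicative non-symmetric operad, and give $hoTot(O^\bullet)$ the McClure--Smith action. Then $hoTot(O^\bullet)^\times\simeq\Omega^2X$ as $E_2$-algebras. If $O(1)\simeq\ast$, then
\[
hoTot(O^\bullet)\simeq\Omega^2\Op^h(As;O)\qquad\text{as $E_2$-algebras.}
\]
\end{thmC}

Recovering the units of Hochschild cohomology from loops on a Morita moduli space is an idea found in To\"en \cite{To}. For $E_d$-algebras it is developed by Francis \cite{Fr} and Lurie \cite[\S\S5.3.1--5.3.2]{HA}; see \cite{Fa} for a recent algebraic treatment of centres as automorphism groups. Once $\Tot_c$ is identified with a centre, the closed half of Theorem A is essentially a reformulation of their results. To our knowledge, the following are new: the open half for $d\geq2$, the statement for the pair without contractibility assumptions and with its Swiss-cheese structure, and Theorem C. We do not treat truncated totalizations. Nor do we claim that the particular maps built in \cite{DH,T1,D1} are maps of algebras.

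\begin{plan}
Section 1 fixes the operads and embeds $O$ in a symmetric monoidal $\infty$-category. Section 2 contains the geometric step, a computation of the free Swiss-cheese algebra on a module. It gives each totalization a universal property. Section 3 constructs the map $Y\to X$ and the action. Theorem A and Corollary B are proved in Section 4. Section 5 shows that a natural $E_2$-action on totalizations is unique up to reflection, and deduces Theorem C.
\end{plan}

\begin{conv}
Unless stated otherwise, operads are symmetric, coloured and simplicial; topological operads are replaced by their singular complexes. Categories are $\infty$-categories unless they are called strict. We write $\cS$ for the category of spaces and $\cC^\simeq$ for the core of $\cC$, formed in a larger universe if necessary.

For a symmetric monoidal $\cC$ we put $\Gamma=\Map(\one,-)$ and $\cC_\ast=\cC_{\one/}$, the latter with the tensor product induced from $\cC$. We write $\Alg(\cC)$ for associative algebras, and $\LMod(\cC)$ for pairs consisting of an algebra and a left module. The union of the invertible components of an $E_1$-space $G$ is $G^\times$. For a pointed map $Y\to X$ we put $\Omega^n(X;Y)=\Omega^{n-1}\mathrm{hofib}(Y\to X)$.
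\end{conv}

\section{Operads under the Swiss-cheese operad}

\subsection{The operads $P_d$}

\begin{defi}
Let $H_c=(0,1)^d$ and $H_o=(0,1)^{d-1}\times(0,1]$. The face $t_d=1$ of $H_o$ is the \emph{wall}. Points of the wall have colour $o$, and all other points have colour $c$.

A \emph{cube of colour $z$} in $H_{z'}$ is the image of an open embedding $H_z\to H_{z'}$ which is a product of increasing affine maps. Its \emph{centre} is the usual one if $z=c$, and is the centre of its face on the wall if $z=o$. The space $\SC_d(z_1,\dots,z_n;z)$ consists of the $n$-tuples of disjoint cubes of colours $z_1,\dots,z_n$ in $H_z$, for $n\geq0$. The closed part of $\SC_d$ is $E_d$.

The operad $\Act$ is the discrete symmetric operad for a unital monoid and a left module. Its closed part is $\Ass\simeq E_1$.
\end{defi}

Taking centres is an equivalence from each space of $\SC_d$ to the corresponding space of configurations of coloured points.

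\begin{thm}[{\cite[Theorem 3.1]{CS}}]
For $k\geq1$, the product of cubes exhibits $\SC_{k+1}$ as the tensor product of the $\infty$-operads $E_k$ and $\SC_1$.
\end{thm}

An $\SC_1$-algebra is an associative algebra with a pointed left module. The unit of $\Alg_{E_k}(\cC)$ is initial, so in that category the pointing is unique. Hence there is a symmetric monoidal equivalence
\begin{equation}\label{add}
\Alg_{\SC_{k+1}}(\cC)\simeq\LMod(\Alg_{E_k}(\cC)),\qquad k\geq1.
\end{equation}
On the closed colour it is Dunn--Lurie additivity \cite[Theorem 5.1.2.2]{HA}. Under \eqref{add}, the standard $\SC_{k+1}$-algebra $(\Omega^{k+1}X;\Omega^{k+1}(X;Y))$ is obtained by applying $\Omega^k$ to the action of $\Omega X$ on $\mathrm{hofib}(Y\to X)$.

Set $\cD=\Alg_{E_{d-1}}(\cC)$ for $d\geq2$ and $\cD=\cC$ for $d=1$. For every $d$ we then have
\[
\Alg_{E_d}(\cC)\simeq\Alg(\cD)\qquad\text{and}\qquad\Alg_{P_d}(\cC)\simeq\LMod(\cD).
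\]

\subsection{The symmetric monoidal category of an operad}

For an operad $O$, let $\cC_O$ be the category of presheaves on the symmetric monoidal envelope of $O$, with Day convolution. It is presentably symmetric monoidal. It is presented by the strict right $O$-modules, whose tensor product is
\[
(L\otimes L')(I)=\coprod_{I=J\sqcup J'}L(J)\times L'(J')
\]
for a finite coloured set $I$. This product preserves all weak equivalences. Colimits in $\cC_O$ are computed aritywise, and the Yoneda embedding makes $O$ a full suboperad of $\cC_O$. A map $P\to O$ induces a symmetric monoidal left adjoint $f:\cC_P\to\cC_O$, whose right adjoint $f_\ast$ is restriction.

From now on $O$ is an operad under $P_d$ and $\cC=\cC_O$. The two colours of $O$ give a $P_d$-algebra $(A,M)$ in $\cC$, and
\[
\Gamma A=O(\,;c),\qquad\Gamma M=O(\,;o),\qquad\Aut_\cC(A)=G_c,\qquad\Aut_\cC(M)=G_o.
\]

\begin{lmm}\label{moduli}
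The space $\fM_c$ is the component of $A$ in $\Alg_{E_d}(\cC)^\simeq$. The space $\fM_o$ is the component of $(A,M)$ in $\Alg_{P_d}(\cC)^\simeq$.
\end{lmm}

\begin{proof}
Let $S$ be a set of colours, regarded as an operad with only identities. The inclusion of $S$-coloured operads into all simplicial operads under $S$ is left Quillen for the model structure of \cite{CM}, and its derived unit is an equivalence. Simplicial operads model $\infty$-operads \cite{CM,CHH}. So, for $S$-coloured operads $P$ and $O$, the space $\Op^h(P;O)$ is the fibre of
\[
\Alg_P(O)^\simeq\longrightarrow\prod_{s\in S}O^\simeq
\]
over the tautological point. The component of this point is $\prod_sB(O(s;s)^\times)$, and the monodromy action on the fibre is what we call conjugation. Since $O$ is a full suboperad of $\cC$, the lemma follows.
\end{proof}

\section{The free algebra generated by a module}

In this section $(P,x)$ is one of $(E_d,c)$, $(\Ass,c)$ and $(P_d,o)$. In each case, an operation with an input of colour $x$ has output $x$. We write $\bA$ for the $P$-algebra in $\cC$ defined by $O$, so that $\bA_c=A$ and, when $x=o$, $\bA_o=M$. We write $\bP$ for the tautological $P$-algebra in right $P$-modules, given by $\bP_z(I)=P(I;z)$. Thus $f(\bP)=\bA$.

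\subsection{Infinitesimal bimodules as modules}

Let $P^m$ be the operad obtained from $P$ by adding a colour $m$. Its operations with output $m$ have exactly one input of colour $m$, and they are the operations of $P$ in which these two copies of $m$ are read as $x$. No other operation involves $m$. The category $\Mod_\bA(\cC)$ is the fibre of $\Alg_{P^m}(\cC)\to\Alg_P(\cC)$ over $\bA$. It contains the object $\bA_x$.

Call an operad $Q$ \emph{$\Sigma$-free} if its symmetric groups act freely. A strict $Q$-algebra in right $P$-modules determines an object of $\Alg_Q(\cC_P)$. This is the usual comparison functor \cite[\S7]{PS}, applied to the injective model structure on right modules.

\begin{lmm}\label{bar}
Let $j:Q\to Q'$ be a map of $\Sigma$-free operads and let $T$ be a strict $Q$-algebra in right $P$-modules. The left adjoint $j_!:\Alg_Q(\cC_P)\to\Alg_{Q'}(\cC_P)$ takes $T$ to the realization of the strict bar construction $B(Q',Q,T)$.
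\end{lmm}

\begin{proof}
The comparison functor preserves free algebras, since $\otimes$ is homotopy invariant and orbits of free actions are homotopy orbits. It preserves realizations, since these are computed on underlying objects. Now $T\simeq|B(Q,Q,T)|$, and $j_!$ preserves colimits and free algebras.
\end{proof}

\begin{pro}\label{tot}
There is an equivalence $\Tot_x(O)\simeq\Map_{\Mod_\bA(\cC)}(\bA_x,\bA_x)$, natural in $O$.
\end{pro}

\begin{proof}
A strict $\bP$-module in right $P$-modules is the same as an infinitesimal $P$-bimodule concentrated in output colour $x$. Let $\mathcal I$ be the localization of the strict category of these. We claim that the comparison functor $\mathcal I\to\Mod_\bP(\cC_P)$ is an equivalence.

Both categories have a conservative forgetful functor to $\cC_P$ which preserves realizations and has a left adjoint. By \cite[Corollary 4.7.3.16]{HA} it suffices to compare free objects. Put $P[1](I)=P(I\sqcup\{x\};x)$. The strict free module on $L$ is $P[1]\otimes L$, which is homotopy invariant in $L$. Apply Lemma \ref{bar} to the inclusion $P\sqcup\{m\}\to P^m$. It shows that the free object of $\Mod_\bP(\cC_P)$ on $L$ is $|B(P[1],P,\bP)|\otimes L$. The extra degeneracy identifies this with $P[1]\otimes L$, and the claim follows.

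A cofibrant replacement of the infinitesimal bimodule $\bP_x$ is again concentrated in output colour $x$. Moreover $f_\ast\bA_x$ is the infinitesimal bimodule $I\mapsto O(I;x)$. Therefore
\[
\Tot_x(O)=\Map_{\mathcal I}(\bP_x,f_\ast\bA_x)\simeq\Map_{\Mod_\bP(\cC_P)}(\bP_x,f_\ast\bA_x)\simeq\Map_{\Mod_\bA(\cC)}(\bA_x,\bA_x),
\]
where the last step is the adjunction $f\dashv f_\ast$.
\end{proof}

The maps in Theorem A$(i)$ evaluate a module endomorphism on the unit of $\bA_x$. The exception is $(\Act,o)$, where we take the underlying endomorphism of $M$.

\begin{rmk}\label{nonsym}
Let $d=1$. The bar resolutions of the bimodule $A$ and of the left module $M$ identify $\Tot_c(O)$ and $\Tot_o(O)$ with the homotopy totalizations of $O(c^\bullet;c)$ and $O(c^\bullet,o;o)$. These are the spaces considered in \cite{D1}.

That paper uses non-symmetric operads, which is no more general. Let $O^\Sigma$ be the symmetrization of a non-symmetric operad $O$, and let $\mathcal T$ be the terminal non-symmetric operad on the same colours. As a non-symmetric operad, $O$ is the homotopy pullback of $O^\Sigma\to\mathcal T^\Sigma\leftarrow\mathcal T$. The operad $\mathcal T^\Sigma$ is discrete, so mapping spaces into it are discrete, and its totalizations are points. Hence $O\to O^\Sigma$ induces equivalences on totalizations and on the base components of the operadic mapping spaces. It is an isomorphism in arities $0$ and $1$.

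Finally, restricting from $As$ and $\Act$ to the non-unital operads $As_{>0}$ and $\Act_{>0}$ induces inclusions of components on mapping spaces \cite[Theorem 5.4.3.8 and Proposition 5.4.3.16]{HA}. So it does not change their loop spaces.
\end{rmk}

\subsection{A resolution by nested cubes}

Assume now that $(P,x)$ is $(E_d,c)$, or $(\SC_d,o)$ with $d\geq2$. Let $F$ be the free $P$-algebra in spaces on one point of colour $x$. Then
\[
F_x=\coprod_{k\geq0}P(x^k;x)/\Sigma_k
\]
is the space of finite sets of disjoint cubes of colour $x$ in $H_x$, and $F_c=\ast$ if $x=o$. Algebras in spaces act on $\Alg_P(\cC)$ through the symmetric monoidal functor $\cS\to\cC$. The unit of $F$ gives an algebra map $\bA\to F\otimes\bA$, and the generator gives a module map $\bA_x\to(F\otimes\bA)_x$.

The closed case of the next statement underlies Lurie's description of centralizers \cite[Theorem 5.3.1.30]{HA}. We give an argument which also works along the wall.

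\begin{pro}\label{free}
Restriction along the generator is an equivalence
\[
\Map_{\Alg_P(\cC)_{\bA/}}(F\otimes\bA,\bA)\simeq\Map_{\Mod_\bA(\cC)}(\bA_x,\bA_x).
\]
\end{pro}

We use the following criterion of Galatius and Randal-Williams.

\begin{thm}[{\cite[Theorem 6.2]{GRW}}]\label{flag}
Let $K_\bullet\to K_{-1}$ be an augmented semi-simplicial space. Suppose that $K_p$ is an open subspace of the $(p+1)$-fold fibre product of $K_0$ over $K_{-1}$, and consists of the tuples with $(v_i,v_j)\in K_1$ for all $i<j$. Suppose also that:
\begin{itemize}
\item[$a)$] $K_0\to K_{-1}$ is surjective and has a local section through each point of $K_0$;
\item[$b)$] for any $v_1,\dots,v_n$ in one fibre, there is $v$ in that fibre with $(v_i,v)\in K_1$ for all $i$.
\end{itemize}
Then $|K_\bullet|\to K_{-1}$ is a weak equivalence.
\end{thm}

\begin{proof}[Proof of Proposition \ref{free}]
\textbf{Reduction to $\cC_P$.} Let $P^\to$ have colours $(z,\epsilon)$, with $z$ a colour of $P$ and $\epsilon\in\{0,1\}$. Its operations are those of $P$, subject to the condition that the value of $\epsilon$ on each input is at most its value on the output. Its algebras are the morphisms of $P$-algebras \cite[Theorem 2.4.3.18]{HA}.

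Define $j:P^m\to P^\to$ by $z\mapsto(z,0)$ and $m\mapsto(x,1)$. The generator induces a map
\begin{equation}\label{unit}
j_!(\bA,\bA_x)\longrightarrow(\bA\to F\otimes\bA).
\end{equation}
It suffices to prove that \eqref{unit} is an equivalence. Indeed, we then map both sides to the identity arrow of $\bA$ and take fibres over $\id\in\Map(\bA,\bA)$. The functor $f$ commutes with $j_!$, so we may assume $O=P$ and $\bA=\bP$.

In this case $(F\otimes\bP)_z(I)=F_z\times P(I;z)$. Let $N=P(x;x)\times\bP_x$ be the submodule in which the element of $F_x$ has exactly one cube. The projection $N\to\bP_x$ is an equivalence of modules, since $P(x;x)$ is contractible. By Lemma \ref{bar}, the map \eqref{unit} is the augmentation of $B(P^\to,P^m,(\bP,N))$. In every colour $(z,\epsilon)\neq(x,1)$ this is the equivalence $|B(P,P,\bP)|_z\to\bP_z$. It remains to treat the colour $(x,1)$ in each arity $I$.

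\medskip\noindent
\textbf{The bar construction.} In that colour and arity, the space $\sB_p$ of $p$-simplices consists of the tuples $(U_0,\dots,U_p;\xi,y)$ such that:
\begin{itemize}
\item each $U_i$ is a finite set of disjoint cubes in $H_x$, and each cube of $U_{i+1}$ lies in a cube of $U_i$;
\item $\xi\in F_x$ and $y\in P(I;x)$, and each cube of $\xi$ or of $y$ lies in a cube of $U_p$;
\item no cube of any $U_i$ contains two cubes of $\xi$.
\end{itemize}
The cubes of $U_i$ which carry the colour $m$ are those containing a cube of $\xi$. Cubes of $\xi$ are allowed to meet cubes of $y$. The $i$-th face forgets $U_i$, and the augmentation retains $(\xi,y)\in F_x\times P(I;x)$.

Let $K_{-1}$ be the space of pairs $(\xi,y)$, where $\xi$ is a finite set of points of colour $x$ in $H_x$, and $y$ is a configuration in $H_x$ indexed by $I$ with the prescribed colours. The two may have points in common. Define $\sB'_p$ in the same way as $\sB_p$, but with $(\xi,y)\in K_{-1}$. Let $K_p\subset\sB'_p$ be the subspace on which, for each $i$, the closure in $\mathbb R^d$ of every cube of $U_{i+1}$ lies in a cube of $U_i$. Taking the centres of $\xi$ and $y$ gives maps of semi-simplicial spaces
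\[
\sB_\bullet\longrightarrow\sB'_\bullet\longleftarrow K_\bullet,
\]
compatible with the augmentations and with the equivalence $F_x\times P(I;x)\to K_{-1}$.

Both maps are levelwise weak equivalences. To see this, decompose the three spaces according to the coloured forest which records the inclusions. Rescale the contents of each cube to $H_c$ or $H_o$. Each summand is then a product of spaces of configurations, divided by a free action of the finite automorphism group of the forest. On each factor our maps are of one of three kinds: the identity; the passage from cubes to their centres; or the inclusion of the configurations whose closures lie in the ambient cube. The second kind is an equivalence, and so is the third, by shrinking cubes about their centres.

\medskip\noindent
\textbf{The flag complex.} We apply Theorem \ref{flag} to $K_\bullet$. The relation defining $K_1$ is transitive and open, so $K_p$ has the required form. Cubes are open in $H_x$, so a set $U_0$ which is admissible for $(\xi,y)$ remains admissible for all nearby pairs. This gives local sections.

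Now fix $(\xi,y)$ and finitely many admissible sets $U^1,\dots,U^n$, where $n\geq0$. Around each point of the finite subset $\xi\cup y$ of $H_x$, take a small cube centred at that point and having its colour. For a small enough size these cubes are disjoint and form an admissible set. Moreover the closure of each of them lies in a cube of every $U^i$. This proves surjectivity and condition $b)$.

Hence $|K_\bullet|\simeq K_{-1}$, and \eqref{unit} is an equivalence.
\end{proof}

Put $k=d$ if $x=c$, and $k=d-1$ if $x=o$. For an $E_k$-space $T$, let $\widehat T$ be the $P$-algebra $T$ in the first case and $(\ast,T)$ in the second.

\begin{cor}\label{represent}
Suppose that an $E_k$-space $Z$ represents the functor $T\mapsto\Map_{\bA/}(\widehat T\otimes\bA,\bA)$. Then $Z\simeq\Tot_x(O)$. A point of $Z$ is invertible if and only if its image in $\Gamma\bA_x$ is.
\end{cor}

\begin{proof}
If $T$ is free on a point, then $\widehat T=F$. So Propositions \ref{tot} and \ref{free} give the equivalence. It sends $z\in Z$ to the module endomorphism $\alpha_z$ obtained by restricting the universal map $\alpha:\widehat Z\otimes\bA\to\bA$ along $z$.

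The composite $\alpha\circ(\id\otimes\alpha)$ is classified by a map of $E_k$-spaces $Z\times Z\to Z$. This multiplication is unital, and it sends $(z,z')$ to the point corresponding to $\alpha_z\alpha_{z'}$. By the Eckmann--Hilton argument it agrees on $\pi_0Z$ with the given product. Therefore $z$ is invertible exactly when $\alpha_z$ is an equivalence.

The map $\alpha$ is multiplicative and restricts to the identity of $\bA$. So the morphism of $\cC$ underlying $\alpha_z$ is multiplication by the point $\alpha_z(1)\in\Gamma\bA_x$. This is an equivalence exactly when $\alpha_z(1)$ is invertible.
\end{proof}

\section{Swiss-cheese action on the totalizations}

\subsection{Two ways of delooping an algebra}

Let $\cV$ be presentably symmetric monoidal. We recall two constructions, both natural in $\cV$.
\begin{itemize}
\item[$(a)$] The category $\mathrm{Cat}^\cV$ of $\cV$-enriched categories is presentably symmetric monoidal \cite{GH,Ha}. The one-object construction $B:\Alg(\cV)\to\mathrm{Cat}^\cV_\ast$ is fully faithful and symmetric monoidal. Its right adjoint takes the endomorphisms of the base point \cite[\S6.3]{GH}. The space $\Gamma(BR)$ is the classifying space of $(\Gamma R)^\times$.
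\item[$(b)$] The category $\mathrm{Pr}_\cV$ of presentable $\cV$-module categories is closed symmetric monoidal. The functor $\Alg(\cV)\to(\mathrm{Pr}_\cV)_\ast$ sending $R$ to $(\LMod_R(\cV),R)$ is fully faithful and symmetric monoidal. Its right adjoint is $(\mathcal N,n)\mapsto\End(n)^{op}$ \cite[Theorems 4.8.5.11 and 4.8.5.16]{HA}.
\end{itemize}
For $\cV=\cS$ and a group $G$, these constructions give the space $BG$ and its category of presheaves.

From now on, $\cV$ is the category obtained from $\cC$ by applying $\mathrm{Cat}^{(-)}$ exactly $d-1$ times, and $\cW=\mathrm{Pr}_\cV$. For $d\geq2$, iterating $(a)$ and using additivity gives a fully faithful symmetric monoidal left adjoint $\Theta:\cD\to\cV_\ast$. It satisfies
\begin{equation}\label{core}
\Gamma(\Theta N)\simeq B^{d-1}\big((\Gamma N)^\times\big).
\end{equation}
For $d=1$, let $\Theta$ be the identity of $\cC=\cD=\cV$. Composing with $(b)$, we get a fully faithful symmetric monoidal left adjoint
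\[
\theta:\Alg_{E_d}(\cC)=\Alg(\cD)\longrightarrow\Alg(\cV)\longrightarrow\cW_\ast.
\]
We keep the names $\theta$ and $\Theta$ for the composites with the functor from algebras in spaces. Let $\omega:\cW_\ast\to\Alg_{E_d}(\cS)$ be the right adjoint of $\theta:\Alg_{E_d}(\cS)\to\cW_\ast$. It is lax symmetric monoidal.

\begin{lmm}\label{units}
There is an equivalence $\omega(w)^\times\simeq\Omega^d\Gamma(w)$ of lax symmetric monoidal functors from $\cW_\ast$ to $\Alg_{E_d}(\cS)$.
\end{lmm}

\begin{proof}
Apply the naturality of $(a)$ and $(b)$ to the unit functors from $\cS$. At each of the $d$ stages, a group $G\otimes\one$ is sent to $BG\otimes\one$. So the restriction of $\theta$ to grouplike $E_d$-spaces is, as a symmetric monoidal functor, $G\mapsto B^dG\otimes\one$.

The right adjoint of this restriction is $w\mapsto\omega(w)^\times$. The functor $B^d$ is an equivalence onto the pointed $(d-1)$-connected spaces, with inverse $\Omega^d$. Hence the right adjoint of $G\mapsto B^dG\otimes\one$ is $\Omega^d\Gamma$. An equivalence of symmetric monoidal left adjoints induces an equivalence of their lax symmetric monoidal right adjoints.
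\end{proof}

\subsection{The action}

\begin{const}\label{morita}
Put $\bar A=\Theta A$ and $\bar M=\Theta M$. Then $\bar A$ is an algebra in $\cV$ and $\bar M$ is a left $\bar A$-module. Let
\[
\cA=\LMod_{\bar A}(\cV)\in\cW,
\]
so that $\theta A=(\cA,\bar A)$. We define $X$ to be the component of $\cA$ in $\cW^\simeq$, and $Y$ to be the component of $(\cA,\bar M)$ in $(\cW_\ast)^\simeq$. The map $Y\to X$ forgets the base point.

The internal endomorphism algebra $\End(\cA)$ acts on $\cA$. Point $\End(\cA)$ by the identity and $\cA$ by $\bar M$. This makes the pair an object of $\LMod(\cW_\ast)$. Applying $\omega$ and using \eqref{add}, we obtain
\[
Z(O)=(Z_c;Z_o)=\big(\omega(\End(\cA),\id)\,;\,\omega(\cA,\bar M)\big)\ \in\ \LMod(\Alg_{E_d}(\cS))\simeq\Alg_{\SC_{d+1}}(\cS).
\]
\end{const}

By adjunction, $Z(O)$ has the following universal property. A map to it from an $\SC_{d+1}$-space $(T;T')$ consists of an action of $\theta T$ on $\cA$ and a pointed $\theta T$-linear map $\theta T'\to(\cA,\bar M)$. A map $O\to O'$ under $P_d$ induces a symmetric monoidal functor $\cW\to\cW'$. This functor is compatible with $\theta$ and carries $(\cA,\bar M)$ to $(\cA',\bar M')$, so it transports such data. By the Yoneda lemma, $Z$ is a functor of $O$.

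\begin{pro}\label{action}
There are natural equivalences $Z_c\simeq\Tot_c(O)$ and $Z_o\simeq\Tot_o(O)$. The invertible points are those described in Theorem A$(i)$.
\end{pro}

\begin{proof}
\textbf{Closed colour.} For an $E_d$-space $T$ we have
\[
\Map(T,Z_c)\simeq\Map_{\cW_\ast}(\theta T,\End(\cA))\simeq\Map_{\cW_{\cA/}}(\theta T\otimes\cA,\cA).
\]
The category $\cW_{\cA/}$ is also the category of objects of $\cW_\ast$ under $\theta A$. Since $\theta$ is fully faithful and symmetric monoidal, the last space is $\Map_{A/}(T\otimes A,A)$, computed in $\Alg_{E_d}(\cC)$. Corollary \ref{represent} applies.

\medskip\noindent
\textbf{Open colour, $d=1$.} By $(b)$, the space $Z_o$ is $\Map_{\LMod_A(\cC)}(M,M)$, with the opposite of composition as its product. This is $\Tot_o(O)$ by Proposition \ref{tot}. A module map is invertible exactly when its underlying morphism is.

\medskip\noindent
\textbf{Open colour, $d\geq2$.} Regard $Z_o$ as an $E_{d-1}$-space through its first $d-1$ coordinates. This does not change the monoid $\pi_0Z_o$. By $(b)$, this $E_{d-1}$-space is the image of $(\End_{\bar A}(\bar M),\id)\in\cV_\ast$ under the right adjoint of $\Theta$. So, for an $E_{d-1}$-space $T$,
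\[
\Map(T,Z_o)\simeq\Map_{\cV_\ast}(\Theta T,\End_{\bar A}(\bar M))\simeq\Map_{\LMod_{\bar A}(\cV)_{\bar M/}}(\Theta T\otimes\bar M,\bar M).
\]
Since $\bar M$ is pointed, the objects under it may be taken in $\LMod_{\bar A}(\cV_\ast)$. Since $\Theta$ is fully faithful and symmetric monoidal, the last space is
\[
\Map_{\LMod_A(\cD)_{M/}}(T\otimes M,M)\simeq\Map_{\Alg_{P_d}(\cC)_{(A,M)/}}\big(\widehat T\otimes(A,M),(A,M)\big).
\]
Here we used \eqref{add} and the equality $\widehat T\otimes(A,M)=(A,T\otimes M)$. Corollary \ref{represent} applies again.

All these identifications come from adjunctions which are compatible with change of $O$, so they are natural.
\end{proof}

\section{Relative delooping: general case}

\begin{pro}\label{deloop}
The $\SC_{d+1}$-algebra $(Z_c^\times;Z_o^\times)$ is equivalent to $(\Omega^{d+1}X;\Omega^{d+1}(X;Y))$.
\end{pro}

\begin{proof}
By Lemma \ref{units}, the object $(Z_c^\times;Z_o^\times)$ of $\LMod(\Alg_{E_d}(\cS))$ is obtained by applying $\Omega^d$ to
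\[
\big(\Gamma\End(\cA)\,;\,\Gamma\cA\big)=\big(\Map_\cW(\cA,\cA)\,;\,\Map_\cW(\one,\cA)\big)\in\LMod(\cS_\ast).
\]
The action is composition, and the base points are $\id$ and $\bar M$. Since $d\geq1$, we may replace $\Map_\cW(\cA,\cA)$ by $\Aut(\cA)=\Omega X$.

The space $\Map_\cW(\one,\cA)$ is the fibre of $(\cW_\ast)^\simeq\to\cW^\simeq$ over $\cA$, and composition is the monodromy action on it. The fibre of $Y\to X$ is the union of the components in the orbit of $\bar M$. So our object is $\Omega^d$ of the action of $\Omega X$ on $\mathrm{hofib}(Y\to X)$. Under \eqref{add}, this is the standard $\SC_{d+1}$-algebra of the map $Y\to X$.
\end{proof}

\begin{pro}\label{fibres}
There is a square \eqref{square} with the properties stated in Theorem A$(iii)$.
\end{pro}

\begin{proof}
We use Lemma \ref{moduli} and the maps
\[
A'\longmapsto\LMod_{\Theta A'}(\cV)\qquad\text{and}\qquad(A',M')\longmapsto\big(\LMod_{\Theta A'}(\cV),\Theta M'\big).
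\]

Since $\theta$ is fully faithful, it identifies $\fM_c$ with the component of $(\cA,\bar A)$ in $(\cW_\ast)^\simeq$. So the base component of the fibre of $\fM_c\to X$ is the component of the free module $\bar A$ in $\Gamma\cA=\LMod_{\bar A}(\cV)^\simeq$. This is $B((\Gamma\bar A)^\times)$. It equals $B^d((\Gamma A)^\times)$, directly if $d=1$ and by \eqref{core} if $d\geq2$.

The map between the vertical fibres of the square is the restriction, to unions of components, of
\[
\Theta:\LMod_A(\cD)^\simeq\longrightarrow\LMod_{\bar A}(\cV)^\simeq.
\]
For $d=1$ this is the identity, so the total fibre is contractible. For $d\geq2$ it is an inclusion of components into $\LMod_{\bar A}(\cV_\ast)^\simeq$, followed by the map which forgets the base point. The fibre of the latter over $\bar M$ is $\Gamma\bar M$, which is $B^{d-1}((\Gamma M)^\times)$ by \eqref{core}.
\end{proof}

\begin{proof}[Proof of Theorem A]
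The action and $(i)$ are given by Construction \ref{morita} and Proposition \ref{action}. Parts $(ii)$ and $(iii)$ are Propositions \ref{deloop} and \ref{fibres}.
\end{proof}

\begin{proof}[Proof of Corollary B]
The square \eqref{square} induces a map of $\SC_{d+1}$-algebras
\[
\big(\Omega^{d+1}\fM_c\,;\,\Omega^{d+1}(\fM_c;\fM_o)\big)\longrightarrow\big(\Omega^{d+1}X\,;\,\Omega^{d+1}(X;Y)\big).
\]
By Theorem A$(iii)$, its closed part is the fibre inclusion of a map $\Omega^{d+1}X\to O(\,;c)^\times$. For $d\geq2$, its open part is the fibre inclusion of a map $\Omega^{d+1}(X;Y)\to O(\,;o)^\times$. For $d=1$, its open part is an equivalence. So it is an equivalence under the first set of hypotheses. Every point of $\Tot_c(O)$ is then invertible by Theorem A$(i)$, and the first formula follows from Theorem A$(ii)$.

Now suppose $O(c;c)\simeq O(o;o)\simeq\ast$. The space $O(\,;c)$ is a retract of $O(c;c)$: send a point to multiplication by it, and evaluate on the unit. For $d\geq2$, the space $O(\,;o)$ is likewise a retract of $O(o;o)$. So the first formula applies. Every point of $\Tot_o(O)$ is invertible by Theorem A$(i)$, and $G_c\simeq G_o\simeq\ast$. This gives the second formula.
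\end{proof}

\begin{expl}\label{sharp}
Each modification of \eqref{source} in Theorem A is needed, already for $d=1$.
\begin{itemize}
\item Let $O$ be the endomorphism operad of the pair $(\ast;K)$, with $K$ a Kan complex. Then $\Tot_o(O)=\Map(K,K)$, whereas both operadic mapping spaces are contractible. So \eqref{source} fails as soon as $K$ is non-empty and not contractible. Here $\fM_c\simeq\ast$ and $\fM_o\simeq B\Aut(K)$, and Corollary B gives $\Tot_o(O)^\times\simeq\Omega B\Aut(K)$.
\item In the same example, take $K=BG$ with $G$ a non-abelian discrete group. The component of the constant maps is $BG$, which is not a component of any loop space. So one must restrict to invertible points.
\item Let $O$ be the endomorphism operad of the pair of sets $(G;\ast)$, with $G$ a non-trivial abelian group. Then $\Tot_c(O)=G$, while $\fM_c=B\Aut(G)$ has a contractible double loop space. So $X$ cannot in general be replaced by $\fM_c$.
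\end{itemize}
\end{expl}

\section{Comparison with the McClure--Smith action}

In this section $d=1$ and we only use the closed colour. The constructions of $Z_c$ and $X$, and the closed halves of the preceding results, apply to any one-coloured operad under $\Ass$.

Let $\mathrm{MOp}$ be the localization of the strict category of such operads at the weak equivalences. Weak equivalences between $\Sigma$-free operads are stable under pushout along cofibrations \cite{HRY}, and $\Ass$ is $\Sigma$-free. So $\mathrm{MOp}$ is the under-category of $\Ass$ in the $\infty$-category of one-coloured operads. In particular, an associative algebra $A$ in any $\infty$-operad determines an object of $\mathrm{MOp}$, namely the full suboperad on $A$.

\begin{defi}
A \emph{natural $E_2$-action} is a functor $Z':\mathrm{MOp}\to\Alg_{E_2}(\cS)$ whose underlying functor to $\cS$ is equivalent to $\Tot_c$. The \emph{mirror} of an $E_2$-algebra is its restriction along the automorphism of $E_2$ induced by a reflection of the square.
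\end{defi}

The functor $Z_c$ is a natural $E_2$-action. McClure and Smith \cite[\S\S9, 10 and 15]{MS} construct an operad weakly equivalent to $E_2$ which acts on the homotopy totalization of a multiplicative operad, naturally in that operad. This gives a second natural $E_2$-action.

\begin{thm}\label{unique}
Let $Z'$ and $Z''$ be natural $E_2$-actions. For every $O\in\mathrm{MOp}$, the $E_2$-algebra $Z'(O)$ is equivalent to $Z''(O)$ or to its mirror.
\end{thm}

The principle that the natural operations on a Hochschild complex form an $E_2$-operad goes back to Batanin and Markl \cite{BM}. Here we test natural actions on monoidal categories with one object.

The category $\Mod_A(O)$, defined by means of $\Ass^m$, makes sense in any $\infty$-operad $O$ and is functorial for all operad maps. Since $O$ is full in $\cC_O$, Proposition \ref{tot} gives a natural equivalence
\begin{equation}\label{nat}
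\Tot_c(O)\simeq\Map_{\Mod_A(O)}(A,A).
\end{equation}
The identity of $\Ass$ extends in exactly one way to a map $\Ass^m\to\Ass$. Hence, for the $\infty$-operad underlying a monoidal category, $\Mod_A$ is the usual category of $A$-bimodules (see \cite[Appendix B]{Hi} and \cite[Theorem 4.4.1.28]{HA}). We need two facts about bimodules.
\begin{itemize}
\item[$(\alpha)$] In a monoidal category $\cE$, the forgetful functor $\Mod_\one(\cE)\to\cE$ is an equivalence \cite[Proposition 3.4.2.1]{HA}.
\item[$(\beta)$] For an algebra $A$ in a presentably symmetric monoidal category $\cC$, the category $\cE=\Mod_A(\cC)$ is monoidal with unit $A$. The forgetful functor is a map of $\infty$-operads $\cE\to\cC$ which takes the unit algebra to $A$. It induces an equivalence $\Mod_\one(\cE)\to\Mod_A(\cC)$ \cite[Theorem 3.4.4.2, Corollaries 3.4.1.7 and 3.4.1.9]{HA}.
\end{itemize}

For an $E_2$-space $T$, construction $(a)$ gives a monoidal category $BT$ with one object. Its underlying $\infty$-operad, with the unit algebra, is an object $\kappa(T)$ of $\mathrm{MOp}$. By \eqref{nat} and $(\alpha)$, we have $\Tot_c(\kappa(T))\simeq T$ as spaces, naturally in $T$.

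\begin{lmm}\label{cover}
For every $O\in\mathrm{MOp}$ there are an $E_2$-space $T$ and a map $\kappa(T)\to O$ which induces an equivalence on $\Tot_c$.
\end{lmm}

\begin{proof}
Let $\cE=\Mod_A(\cC_O)$ and let $T$ be the $E_2$-space of endomorphisms of its unit. Then $BT$ is the full monoidal subcategory of $\cE$ on the unit. The operad map in $(\beta)$ restricts to a map $\kappa(T)\to O$ under $\Ass$. By \eqref{nat}, the induced map on totalizations is
\[
\Map_{\Mod_\one(\cE)}(\one,\one)\longrightarrow\Map_{\Mod_A(\cC_O)}(A,A).
\]
This is an equivalence by $(\beta)$.
\end{proof}

\begin{lmm}\label{rigid}
Let $U:\Alg_{E_2}(\cS)\to\cS$ be the forgetful functor. An endofunctor $\Phi$ of $\Alg_{E_2}(\cS)$ with $U\Phi\simeq U$ is equivalent to the identity or to the mirror functor.
\end{lmm}

\begin{proof}
Such a functor is an $E_2$-algebra structure on $U$ in the cartesian monoidal category of functors to $\cS$. In other words, it is a map of operads $\varphi:E_2\to\End(U)$. The functor $U^n$ is corepresented by the free $E_2$-algebra on $n$ points. By the Yoneda lemma,
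\[
\End(U)(n)\simeq\coprod_{k_1,\dots,k_n\geq0}E_2(k_1+\dots+k_n)\big/(\Sigma_{k_1}\times\dots\times\Sigma_{k_n}).
\]
The tautological action identifies $E_2$ with the suboperad formed by the summands with all $k_i=1$.

We show that $\varphi$ lands in this suboperad. In arity $0$ there is only one summand. In arity $1$ the claim holds because $E_2(1)$ is connected and contains the identity. Now suppose that $\varphi(e)$ lies in the summand $(k_1,\dots,k_n)$. Insert the nullary operation in every input of $e$ except the $i$-th. The result is a unary operation whose image lies in the summand $k_i$, so $k_i=1$.

Thus $\Phi$ is restriction along an endomorphism of $E_2$. Every endomorphism of $E_2$ is an equivalence \cite{HKK}, and the space of homotopy automorphisms of $E_2$ is the orthogonal group $\mathrm O(2)$ \cite[Theorem 8.5]{Ho}. So this endomorphism is homotopic to the identity or to a reflection.
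\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Choose $\kappa(T)\to O$ as in Lemma \ref{cover}. It induces equivalences $Z'\kappa(T)\simeq Z'(O)$ and $Z''\kappa(T)\simeq Z''(O)$. Lemma \ref{rigid} applies to both $Z'\kappa$ and $Z''\kappa$. So each of $Z'(O)$ and $Z''(O)$ is equivalent to $T$ or to its mirror.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Remark \ref{nonsym} and the naturality of the McClure--Smith action, we may replace $O$ by its symmetrization. By Theorem \ref{unique}, the McClure--Smith algebra is equivalent to $Z_c$ or to its mirror. By Proposition \ref{deloop}, its invertible part is therefore $\Omega^2X$ or the mirror of $\Omega^2X$. A double loop space is isomorphic to its mirror, by precomposing loops with the reflection of the square. This proves the first assertion.

If $O(1)\simeq\ast$, the closed half of Corollary B shows that all points are invertible and that $\Omega^2X\simeq\Omega^2\Op^h(As;O)$ as $E_2$-algebras.
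\end{proof}

\end{document}
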